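\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\Rn}{\mathbb{R}^n}

\begin{document}

\title[Pointwise convergence without doubling or kernel estimates]{Pointwise convergence to the initial data of heat equations without doubling or kernel estimates}
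\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhimani, Biswas and Dalai characterized the weights $v$ for which a heat semigroup converges almost everywhere to all initial data in $L^p_v$. They assume volume doubling, a Harnack inequality and domination by the Hardy--Littlewood maximal function. We show that, for symmetric heat kernels on any $\sigma$-finite measure space and $p>1$, these hypotheses can be dropped at the cost of one logarithm in the weight condition. This logarithm is optimal, even under doubling and the Harnack inequality. We also characterize the kernels, symmetric or not, for which no logarithm is needed. They include the kernels of Bhimani, Biswas and Dalai, those of the fractional powers of any symmetric generator, and those of all unbounded Bernstein functions of the Laplacian on any connected Riemannian manifold.
\end{abstract}

\maketitle
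\tableofcontents

\section{Introduction}

Let $(\cX,\mu)$ be a $\sigma$-finite measure space; no metric is assumed. By a \textit{\textbf{heat kernel}} we mean a family of measurable functions $\varphi_t:\cX\times\cX\to(0,\infty]$, $t>0$, with three properties:
\begin{itemize}
\item[(K1)] Sub-Markov: $\int_\cX\varphi_t(x,y)\,d\mu(y)\le1$ for all $x$ and $t$.
\item[(K2)] Semigroup: $\varphi_{s+t}(x,y)=\int_\cX\varphi_s(x,z)\varphi_t(z,y)\,d\mu(z)$ for all $x,y,s,t$.
\item[(K3)] Continuity: if $f\in L^2(\cX)$, then $S_tf:=\int_\cX\varphi_t(\cdot,y)f(y)\,d\mu(y)\to f$ in $L^2(\cX)$ as $t\to0$.
\end{itemize}
The kernel is \emph{symmetric} if $\varphi_t(x,y)=\varphi_t(y,x)$, and \emph{conservative} if equality holds in (K1). With $S_t=e^{-t\cL}$, the function $S_tf$ is the mild solution of
\[
\partial_tu+\cL u=0\quad\text{in }\cX\times\mathbb R_+,\qquad u(\cdot,0)=f.
\]
We ask for which weighted Lebesgue spaces this solution attains its datum almost everywhere.

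A \emph{weight} is a measurable function that is positive and finite a.e. We write $L^p_v=L^p(\cX,v\,d\mu)$ and $\frac1p+\frac1{p'}=1$. For a finite measure $\nu$ on $\cX$ and $0<R\le\infty$, set
\[
\varphi^\nu_t(y)=\int_\cX\varphi_t(x,y)\,d\nu(x),\qquad
H^*_Rf=\sup_{0<t<R}S_t|f|,\qquad
\cA^*_Rf=\sup_{0<t<R}\frac1t\int_0^tS_s|f|\,ds .
\]

\begin{definition}[Weight classes]\label{def}
Let $1\le p<\infty$. A weight $v$ belongs to $\cD_p$, respectively $\cD_p^{\log}$, if there are $T>0$ and a probability measure $\nu$ such that $w=\varphi_T^\nu$ satisfies
\[
v^{-1/p}\,w\in L^{p'}(\cX),\qquad\text{respectively}\qquad v^{-1/p}\,w\,\log\Big(e+\frac wv\Big)\in L^{p'}(\cX).
\]
We write $v\in D_p$ if the first condition holds with $\nu$ a point mass.
\end{definition}

Given $v$ and $p$, we consider the following statements.
\begin{enumerate}
\item There are $R>0$ and a weight $u$ such that $H_R^*$ is bounded from $L^p_v$ to $L^p_u$ (to weak $L^1_u$ if $p=1$).
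\item For every $f\in L^p_v$ and a.e.\ $x$, the integral $S_tf(x)$ converges absolutely for small $t$ and tends to $f(x)$ as $t\to0$.
\item For every $f\in L^p_v$ there are $t>0$ and $x\in\cX$ with $S_t|f|(x)<\infty$.
\item $v\in\cD_p$.
\end{enumerate}

Bhimani, Biswas and Dalai \cite[Theorem 1.3]{BBD} proved such an equivalence, with the class $D_p$, for conservative kernels satisfying the five hypotheses below for all small $R$.
\begin{itemize}
\item[(D)] $\cX$ is a metric measure space with a doubling measure.
\item[(V)] $S_tf\to f$ pointwise for $f\in C_c(\cX)$.
\item[(H)] $\varphi_{\eta R}(x_1,\cdot)\le C(R,x_1,x_2)\,\varphi_R(x_2,\cdot)$ for all $x_1,x_2$, with a fixed $\eta\in(0,1]$.
\item[(L)] Each $\varphi_R(x,\cdot)$ is bounded away from zero on every ball.
\item[(M)] $H_R^*f\le\xi_1\,\mathcal M_{\Gamma(R)}f+\xi_2\,S_{\gamma R}|f|$. Here $\mathcal M_{\Gamma(R)}$ is a local Hardy--Littlewood maximal operator, $\gamma\ge1$ is fixed, and the functions $\xi_i=\xi_i(\cdot,R)$ are locally bounded.
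\end{itemize}
Under (H) one has $\cD_p=D_p$ (Proposition \ref{P-nec}). Without (H), membership in $D_p$ is no longer necessary for (2) (Remark \ref{R-class}), which is why we use $\cD_p$.

Our main result requires none of the five hypotheses.

\begin{theorem}\label{T-main}
Let $\{\varphi_t\}$ be any symmetric heat kernel.
\begin{itemize}
\item[(a)] Suppose that, for one point $x_0$ and one time $T$,
\[
\int_\cX|f(y)|\log(e+|f(y)|)\,\varphi_T(x_0,y)\,d\mu(y)<\infty .
\]
Then $H_R^*f<\infty$ a.e.\ for every $R<T$, and $S_tf\to f$ a.e.\ as $t\to0$.
\item[(b)] For every weight $v$ and $1<p<\infty$,
\[
v\in\cD_p^{\log}\ \Longrightarrow\ (1)\ \Longrightarrow\ (2)\ \Longrightarrow\ (3)\ \Longleftrightarrow\ (4).
\]
\end{itemize}
\end{theorem}

For $p>1$ the condition defining $\cD_p$ says that $(w/v)^{p'-1}$ is integrable for the finite measure $w\,d\mu$. For $p=1$ it says that $w/v$ is bounded. Hence $\cD_q\subset\cD_p^{\log}$ when $q<p$. Thus, for every symmetric kernel and every weight, (1) and (2) hold for all $p$ above $\inf\{q:v\in\cD_q\}$ and fail for all $p$ below it.

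The logarithm cannot be weakened in either part of the theorem.

\begin{theorem}\label{T-sharp}
Let $\ell:[0,\infty)\to[1,\infty)$ be nondecreasing, with $\ell(s)=o(\log s)$ as $s\to\infty$. On $[0,\infty)$ with Lebesgue measure there are a symmetric conservative heat kernel satisfying {\rm(D), (V), (H), (L)} and a function $f\ge0$ such that
\[
\limsup_{t\to0}S_tf(x)=\infty\qquad\text{for all }x\in[\tfrac12,1),
\]
although the following hold for every $w=\varphi_T(x_0,\cdot)$.
\begin{itemize}
\item[(a)] $\int f\,\ell(f)\,w\,dx<\infty$.
\item[(b)] For each $1\le p<\infty$ there is a locally bounded weight $v$ with $f\in L^p_v$ and $v^{-1/p}\,w\,\ell(w/v)\in L^{p'}$. In particular, $v\in D_p$.
\end{itemize}
\end{theorem}

We next determine when the logarithm can be omitted.

\begin{assumption}\label{A-F}
If $f\ge0$ and $S_Tf(x_0)<\infty$ for some $T$ and $x_0$, then $H^*_Rf<\infty$ a.e.\ for some $R>0$, which may depend on $f$.
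\end{assumption}

\begin{theorem}\label{T-exact}
Let $\{\varphi_t\}$ be any heat kernel, not necessarily symmetric, and let $1\le p<\infty$.
\begin{itemize}
\item[(a)] For every weight $v$, statements $(3)$ and $(4)$ are equivalent to each of the following:
\begin{itemize}
\item[$(1')$] statement $(1)$ with $\cA_R^*$ in place of $H_R^*$;
\item[$(2')$] $\frac1t\int_0^t|S_sf(x)-f(x)|\,ds\to0$ a.e.\ as $t\to0$, for every $f\in L^p_v$.
\end{itemize}
\item[(b)] Statements $(1)$--$(4)$ are equivalent for every weight $v$ if and only if Assumption \ref{A-F} holds.
\item[(c)] Assumption \ref{A-F} follows from {\rm(D), (L)} and {\rm(M)}. It also follows from the single condition
\begin{equation}\label{T}\tag{T}
S_tf(x)\le\frac{\xi(x)}t\int_0^{\gamma t}S_sf(x)\,ds\qquad(f\ge0,\ 0<t<1),
\end{equation}
where $\gamma\ge1$ and $\xi$ is any finite function.
\end{itemize}
\end{theorem}

In $(2')$ the integrand is read as $+\infty$ if $S_s|f|(x)=\infty$. Parts (b) and (c), together with Proposition \ref{P-nec}, contain \cite[Theorem 1.3]{BBD} and show that (V) is redundant there.

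\begin{corollary}\label{C}
Statements $(1)$--$(4)$ are equivalent, for all weights and all $1\le p<\infty$, for the semigroups of
\begin{itemize}
\item[(i)] $\cL^\alpha$, where $0<\alpha<1$ and $e^{-t\cL}$ is given by any symmetric heat kernel;
\item[(ii)] $\psi(-\Delta)$, where $\Delta$ is the Laplace--Beltrami operator of any connected Riemannian manifold and $\psi$ is any unbounded Bernstein function with $\psi(0)=0$.
\end{itemize}
In {\rm(ii)} with $\psi(\lambda)=\lambda^\alpha$, $0<\alpha\le1$, one has $\cD_p=D_p$.
\end{corollary}

\subsection{Prior work and new contributions}
The class $D_p$ was found by Hartzstein, Torrea and Viviani \cite{HTV} for the heat and Poisson equations in $\Rn$. Their theorem was then extended, by means of kernel estimates, to
\begin{itemize}
\item[-] Hermite and Ornstein--Uhlenbeck operators \cite{AST,GHSTV};
\item[-] homogeneous trees \cite{ABB} and the Heisenberg group \cite{Car};
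\item[-] symmetric spaces of noncompact type \cite{BP};
\item[-] L\'evy operators with weak scaling, manifolds of nonnegative Ricci curvature, fractals and other examples in \cite{BBD}, the work closest to ours.
\end{itemize}
Bruno and Papageorgiou \cite[Section 1]{BP} ask how far their results extend to more general manifolds. For the heat and fractional heat equations of $\Delta$, Corollary \ref{C} shows that no condition on curvature, volume or completeness is needed.

For general symmetric Markov semigroups, the theorems of Rota and Stein \cite{Rota,Stein} give convergence for data in $L^p(\mu)$, $p>1$, and in $L\log L(\mu)$ when $\mu$ is finite. Theorem \ref{T-main}(a) replaces the symmetrizing measure $\mu$ by $\varphi_T(x_0,\cdot)\,d\mu$, for which the semigroup is in general not symmetric. Likewise, Theorem \ref{T-exact}(a) is a version, for data of arbitrary admissible growth, of the local ergodic theorem of Krengel, Ornstein and Kubokawa; see \cite{Kre69,Kub}.

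Ornstein \cite{Orn} showed that the iterates of a self-adjoint Markov operator can diverge on $L^1$. In the opposite direction, \cite{WYZ} gives a dimension-free $L\log\log\log L$ inequality for the Euclidean heat semigroup. The example in Theorem \ref{T-sharp} has infinite measure, and we make no claim about the optimal Orlicz class for data in $L^1(\mu)$.

\subsection{Proof techniques}
\begin{itemize}
\item For Theorem \ref{T-main} we sample a datum of height $2^j$ on a time grid of mesh about $4^{-j}$. We split the solution according to its first entrance into a set on which $\varphi_\tau(x_0,\cdot)$ is bounded below. This standard device from Markov chains turns one function in $L^1_w$ into many functions in $L^1(\mu)$ of controlled total mass. The Rota--Stein inequality applies to each of them, and an energy estimate handles the times between grid points. The heights are then summed as in Yano's extrapolation theorem.
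\item For Theorem \ref{T-sharp} we feed a Poisson semigroup with a moving source, which produces a logarithmic divergence. The source is made of mass stored far away and released after prescribed delays. The idea of using time delays comes from Ornstein \cite{Orn} and Tao \cite{Tao}.
\item For Theorem \ref{T-exact} we apply the maximal ergodic inequality in space-time. The weight $u$ comes from Nikishin's theorem and interpolation, so no vector-valued inequality is required.
\end{itemize}

Section \ref{S-pre} collects general tools. Sections \ref{S-main}, \ref{S-sharp} and \ref{S-exact} prove the three theorems, and Section \ref{S-ex} proves Corollary \ref{C}.

\section{Preliminaries}\label{S-pre}

\subsection{Notation and basic properties}
Symmetry is not assumed in this section unless stated. Put $S_0=I$ and $S_t^*g(y)=\int g(x)\varphi_t(x,y)\,d\mu(x)$.

The norms $\|S_t\|_{L^2\to L^2}$ are bounded for small $t$. Otherwise there would be $t_n\to0$ and $f_n\ge0$ with $\|f_n\|_2\le2^{-n}$ and $\|S_{t_n}f_n\|_2\ge n$, and $\sum f_n$ would violate (K3). Hence $\{S_t\}$ and its adjoint $\{S_t^*\}$ are strongly continuous semigroups on $L^2$.

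For a finite measure $\nu\ne0$, the function $\varphi^\nu_t$ is an integrable weight. By (K2),
\begin{equation}\label{E-CK}
S_t^*\varphi^\nu_{T-t}=\varphi_T^\nu,\qquad
\int f\,\varphi_T^\nu\,d\mu=\int S_tf\;\varphi^\nu_{T-t}\,d\mu\qquad(f\ge0,\ 0\le t<T).
\end{equation}
In particular, if $S_Tf$ is finite at one point, then $S_tf<\infty$ a.e.\ for each $t<T$.

Let $\cC$ be the space of bounded measurable $\phi$ such that $S_t\phi\to\phi$ uniformly as $t\to0$.

\begin{lemma}\label{L-basic}
\begin{itemize}
\item[(a)] If $f\ge0$, then $S_tf(x)$ is jointly measurable, and is lower semicontinuous in $t>0$ for every $x$.
\item[(b)] Let $\nu\neq0$ be finite and $0<b<c$. There is $g\in L^1(\cX)$ with $0<g\le1$ and $g\le\varphi_t^\nu$ for all $t\in[b,c]$.
\item[(c)] Let $w$ be an integrable weight. Every bounded $f$ is the limit in $L^1_w$ of a uniformly bounded sequence in $\cC$.
\end{itemize}
\end{lemma}

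\begin{proof}
Fix $\omega\in L^1(\cX)$ with $0<\omega\le1$.

(a) For $t>s>0$, $S_tf(x)$ is the increasing limit of
\[
\int\big(\varphi_s(x,\cdot)\wedge n\omega\big)\,S_{t-s}(f\wedge n\omega)\,d\mu .
\]
These $L^2$ inner products are continuous in $t$ and measurable in $x$.

(b) Let $s=b/3$. For $t\in[b,c]$,
\[
\varphi_t^\nu(y)\ge\int S^*_{t-2s}(\varphi_s^\nu\wedge\omega)\,\big(\varphi_s(\cdot,y)\wedge\omega\big)\,d\mu .
\]
The right side is positive, continuous in $t$ and measurable in $y$. Let $g$ be the smaller of $\omega$ and its minimum over $t\in[b,c]$.

(c) By truncation we may assume $f\in L^2$. The function $\phi_r=\frac1r\int_0^rS_sf\,ds$ satisfies $|\phi_r|\le\sup|f|$ and $|S_t\phi_r-\phi_r|\le2tr^{-1}\sup|f|$. As $r\to0$ it tends to $f$ in $L^2$, hence in $L^1_w$.
\end{proof}

By (a), the supremum defining $H^*_R$ may be taken over a countable dense set of times. The proof of (a), with $f=\varphi_r(\cdot,y)$, also shows that $\varphi_t(x,y)$ is measurable in $(t,x,y)$.

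We quote two classical inequalities.

\begin{lemma}[Rota--Stein; {\cite[Chapter IV, \S4]{Stein}}, \cite{Starr}; in this form {\cite[Theorem 2.1]{CHMNW}}]\label{L-Stein}
For a symmetric heat kernel and $1<q<\infty$, one has $\|H^*_\infty F\|_{L^q(\mu)}\le q'\|F\|_{L^q(\mu)}$.
\end{lemma}

\begin{lemma}[Hopf; {\cite[\S1.6]{Kre85}}]\label{L-Hopf}
Let $P$ be a positive linear contraction of both $L^1(m)$ and $L^\infty(m)$. For $F\ge0$ and $\lambda>0$,
\[
\lambda\,m\Big\{\sup_{k\ge1}\frac1k\sum_{j<k}P^jF>\lambda\Big\}\le\int F\,dm .
\]
\end{lemma}

\subsection{Two weight problem for positive maximal operators}
Part (a) below is Nikishin's theorem for positive operators \cite[Chapter VI]{GR}; we include its short proof. The normalization in (b) is familiar from the two weight problem for the Hardy--Littlewood operator; compare \cite{Young}.

\begin{proposition}\label{P-two}
Let $\cT$ be $H_R^*$, $\cA^*_R$ or $f\mapsto S_R|f|$. Let $h,m$ be weights and $1\le r<\infty$. Suppose that $\cT(hg)<\infty$ a.e.\ for every $g\in L^r_m$.
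\begin{itemize}
\item[(a)] The map $g\mapsto\cT(hg)$ is bounded from $L^r_m$ to weak $L^r_u$ for some integrable weight $u$.
\item[(b)] If $m$ is integrable and $r<p<\infty$, then $\cT$ is bounded from $L^p_{h^{-p}m}$ to $L^p_{\tilde u}$, where $\tilde u=(1+\cT h)^{-p}u$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Write $Vg=\cT(hg)$, let $\|\cdot\|$ be the norm of $L^r_m$, and fix a probability measure $P$ equivalent to $\mu$. For each $\epsilon>0$ there is $C\ge1$ with $P(Vg>C)<\epsilon$ whenever $\|g\|\le1$. Otherwise we could choose $g_n\ge0$ with $\|g_n\|\le2^{-n}$ and $P(Vg_n>n)\ge\epsilon$, and $V(\sum g_n)$ would be infinite on a set of positive measure.

Call $B$ \emph{bad} if $P(B)>0$ and some $g_B$ satisfies $\|g_B\|^r\le P(B)$ and $Vg_B>C$ on $B$. A maximal disjoint family of bad sets is countable, and for it $\|\sup_B|g_B|\|\le1$. So the complement $E$ of its union has $P(E)>1-\epsilon$. Since $E$ contains no bad set,
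\[
P(E\cap\{Vg>C\})\le\|g\|^r\qquad\text{for all }g.
\]
Let $E_n,C_n$ correspond to $\epsilon=1/n$. By homogeneity, $u=\sum_n2^{-n}C_n^{-r}\chi_{E_n}\,dP/d\mu$ has the required property.

(b) Since $1\in L^r_m$, we have $\cT h<\infty$ a.e. The sublinear map $g\mapsto Vg/(1+\cT h)$ is of weak type $(r,r)$ by (a), and is a contraction on $L^\infty$. By the Marcinkiewicz theorem it is bounded from $L^p_m$ to $L^p_u$. Substitute $g=f/h$.
\end{proof}

The separation argument in the next proof follows Yan \cite{Yan}.

\begin{proposition}\label{P-nec}
For every heat kernel and $1\le p<\infty$, statements $(3)$ and $(4)$ are equivalent. If {\rm(H)} holds and $v\in\cD_p$, then $v\in D_p$, and there is $R>0$ such that $S_R|f|$ is finite everywhere for all $f\in L^p_v$.
\end{proposition}

\begin{proof}
Assume (4). H\"older's inequality gives $\int S_T|f|\,d\nu=\int|f|\varphi_T^\nu\,d\mu<\infty$ for $f\in L^p_v$, which proves (3). Fix a small $R<T$. By \eqref{E-CK}, $S_R|f|<\infty$ a.e. Under (H), $S_{\eta R}|f|$ is then finite everywhere for all $f\in L^p_v$, and the converse of H\"older's inequality gives $v\in D_p$.

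Assume (3). There is $R$ such that $S_R|f|<\infty$ a.e.\ for all $f\in L^p_v$. If not, take $f_n\ge0$ with $\|f_n\|_{L^p_v}\le2^{-n}$ and $S_{1/n}f_n=\infty$ on a set of positive measure. Then $S_t(\sum f_n)\equiv\infty$ for every $t$ by \eqref{E-CK}, contrary to (3).

By Proposition \ref{P-two}(a), there are a probability measure $P$ equivalent to $\mu$ and $\lambda>0$ such that $P(S_R|f|>\lambda)\le\frac12$ whenever $\|f\|_{L^p_v}\le1$. Hence the constant $\lambda+1$ has positive distance in real $L^2(P)$ from the convex set
\[
\mathcal K=\{k\in L^2(P):\ k\le S_Rf\text{ for some }f\ge0\text{ with }\|f\|_{L^p_v}\le1\}.
\]
The Hahn--Banach theorem gives $0\ne g\in L^2(P)$ with $\sup_{k\in\mathcal K}\int gk\,dP<\infty$. Since $\mathcal K$ contains all nonpositive functions, $g\ge0$, and we normalize $d\nu=g\,dP$ to be a probability. Taking $k=(S_Rf)\wedge n$ and letting $n\to\infty$ gives $\int f\varphi_R^\nu\,d\mu\le C\|f\|_{L^p_v}$ for $f\ge0$. By duality, $v\in\cD_p$.
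\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{S-main}

In this section the kernel is symmetric, so $S_t^*=S_t$. Put $\Psi(s)=s\log(e+s)$. The key estimate is the following.

\begin{proposition}\label{P-key}
Let $w=\varphi_T^\nu$ and $0<R<T$. There are sets $K_a\subset\{w>a\}$, increasing to $\cX$ as $a\downarrow0$, and constants $C_a$ such that, for every measurable $f$,
\begin{equation}\label{E-key}
\int_{K_a}H_R^*f\,d\mu\le C_a\Big(1+\int_\cX\Psi(|f|)\,w\,d\mu\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\varepsilon=(T-R)/4$, and take $g$ from Lemma \ref{L-basic}(b) with $g\le\varphi^\nu_\tau$ for $\tau\in[\varepsilon,T]$. Define
\[
U=\{H^*_{3\varepsilon}g>a\},\qquad K_a=\{S_{2\varepsilon}g>2a\}\subset U .
\]
The sets $K_a$ have finite measure and increase to $\cX$. If $r<3\varepsilon$ and $\tau\in[T-R,T]$, then $S_rg\le S_r\varphi^\nu_{\tau-r}=\varphi_\tau^\nu$. Therefore
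\begin{equation}\label{E-U}
\varphi^\nu_\tau>a\quad\text{on }U\qquad\text{for all }\tau\in[T-R,T].
\end{equation}

\smallskip\noindent\textbf{Step 1: leaving $U$ in a short time.}
For $0\le r\le\varepsilon$ put
\[
k_r=S_{2\varepsilon-r}g,\qquad V_r=S_r(k_r^2)-k_0^2 .
\]
If $r<r'$, then $k_r=S_{r'-r}k_{r'}$, so $k_r^2\le S_{r'-r}(k_{r'}^2)$ by (K1) and Cauchy--Schwarz. Thus $V_r$ is nonnegative and nondecreasing in $r$.

We have $k_r\le a$ on $U^c$, $k_0>2a$ on $K_a$, and $S_rk_r=k_0$. So for $x\in K_a$ and $0<r\le\delta\le\varepsilon$,
\begin{equation}\label{E-exit}
a^2S_r\chi_{U^c}(x)\le\int\varphi_r(x,y)\big(k_r(y)-k_0(x)\big)^2d\mu(y)\le V_r(x)\le V_\delta(x).
\end{equation}
Since $S_\delta$ contracts $L^1(\mu)$, the spectral theorem gives
\begin{equation}\label{E-energy}
\int V_\delta\,d\mu\le\|k_\delta\|_2^2-\|k_0\|_2^2
\le\sup_{\lambda\ge0}e^{-2\varepsilon\lambda}(1-e^{-2\delta\lambda})\,\|g\|_2^2
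\le\frac\delta\varepsilon\|g\|_2^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2: first entrance into $U$.}
Let $j\ge1$, $0\le f\le2^j$ and $\delta=\varepsilon4^{-j}$. The set $I=\{i\in\mathbb Z:0\le i\delta<R\}$ has at most $1+4^jR/\varepsilon$ elements. Define
\[
G_0=f,\qquad G_{i+1}=S_\delta(\chi_{U^c}G_i),\qquad F_i=\chi_UG_i .
\]
These functions take values in $[0,2^j]$. For $i\in I$, \eqref{E-CK} gives
\[
\int G_i\,\varphi^\nu_{T-i\delta}\,d\mu=\int F_i\,\varphi^\nu_{T-i\delta}\,d\mu+\int G_{i+1}\,\varphi^\nu_{T-(i+1)\delta}\,d\mu .
\]
Summing over $I$ and using \eqref{E-U}, we obtain
\begin{equation}\label{E-mass}
\sum_{i\in I}\int F_i\,d\mu\le\frac1a\int fw\,d\mu .
\end{equation}

By induction, $S_{i\delta}f=\chi_{U^c}G_i+\sum_{l\le i}S_{(i-l)\delta}F_l$. Write $t\in(0,R)$ as $t=i\delta+r$ with $i\in I$ and $0<r\le\delta$. Then
\[
S_tf=S_r(\chi_{U^c}G_i)+\sum_{l\le i}S_{t-l\delta}F_l .
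\]
Together with \eqref{E-exit}, this yields
\begin{equation}\label{E-dom}
H_R^*f\le2^ja^{-2}V_\delta+\sum_{i\in I}H^*_\infty F_i\qquad\text{on }K_a .
\end{equation}

\smallskip\noindent\textbf{Step 3: summation.}
Let $q=1+1/j$. Then $s\le8^{-j}+8s^q$ for all $s\ge0$. Also $F_i^q\le2F_i$ and $(q')^q=(j+1)^{1+1/j}\le4j$. By Lemma \ref{L-Stein},
\[
\int_{K_a}H_\infty^*F_i\,d\mu\le8^{-j}\mu(K_a)+64\,j\int F_i\,d\mu .
\]
Integrate \eqref{E-dom} and use this bound, \eqref{E-energy}, \eqref{E-mass} and the size of $I$. We get
\begin{equation}\label{E-level}
\int_{K_a}H_R^*f\,d\mu\le C\Big(2^{-j}+j\int fw\,d\mu\Big)\qquad(0\le f\le2^j),
\end{equation}
with $C$ independent of $j$ and $f$.

For general $f$, write $|f|=\sum_{j\ge1}f_j$, where $f_1=|f|\chi_{\{|f|\le2\}}$ and $f_j=|f|\chi_{\{2^{j-1}<|f|\le2^j\}}$ for $j\ge2$. Then $\sum_jjf_j\le3\Psi(|f|)$. Summing \eqref{E-level} over $j$ proves \eqref{E-key}.
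\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T-main}}]
(a) We prove the assertion for any $w=\varphi^\nu_T$ with $\int\Psi(|f|)w\,d\mu<\infty$. Finiteness of $H_R^*f$ follows from \eqref{E-key}.

Let $\lambda>0$. Truncating $f$ and applying Lemma \ref{L-basic}(c), we find $\phi\in\cC$ with $\int\Psi(\lambda|f-\phi|)w\,d\mu\le1$; here we use $\Psi(s+s')\le\Psi(2s)+\Psi(2s')$. Almost everywhere,
\begin{equation}\label{E-osc}
\limsup_{t\to0}|S_tf-f|\le H_R^*(f-\phi)+|f-\phi| .
\end{equation}
Apply \eqref{E-key} to $\lambda(f-\phi)$ and recall that $w>a$ on $K_a$. The integral over $K_a$ of the right side of \eqref{E-osc} is then at most $(2C_a+1/a)/\lambda$. Since $\lambda$ and $a$ are arbitrary, the left side vanishes a.e.

(b) Let $v\in\cD_p^{\log}$, with $w$ as in Definition \ref{def}. Put
\[
L=\log(e+w/v),\qquad h=(Lw/v)^{p'-1},\qquad m=hLw=(v^{-1/p}wL)^{p'} .
\]
Then $m$ is integrable, $h^{-p}m=v$, and $\log(e+h)\le C_pL$. Consequently
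\[
\Psi(h|g|)\,w\le h|g|\big(\log(e+h)+\log(e+|g|)\big)w\le(C_p+1)\,\Psi(|g|)\,m .
\]
Fix $1<r<p$ and $R<T$. If $g\in L^r_m$, the right side is integrable, so $H^*_R(hg)<\infty$ a.e.\ by (a). Proposition \ref{P-two}(b) now gives (1).

Assume (1). Bounded functions in $L^p_v$ are dense, and for each such $\phi$ we have $S_t\phi\to\phi$ a.e.\ by (a). So \eqref{E-osc} holds for these $\phi$, and (2) follows on letting $\phi\to f$ in $L^p_v$. Clearly (2) implies (3), and $(3)\Leftrightarrow(4)$ is Proposition \ref{P-nec}.
\end{proof}

\section{Proof of Theorem \ref{T-sharp}}\label{S-sharp}

Since $\ell(s)=o(\log s)$, we can choose integers $N_k\ge2^{k+2}$, $k\ge1$, such that
\begin{equation}\label{E-N}
\log\frac{N_k}{4k}\ge k^32^k\ell_k,\qquad\text{where }\ell_k=\ell(N_k^k).
\end{equation}
Put $m_k=k^2N_k^2$ and $n_k=3m_k/k$.

\subsection{Construction of the kernel}
Let $\mathcal Z$ consist of a root $o$ and the \emph{arms} $\{(k,l):1\le l\le n_k\}$, $k\ge1$. We call $(k,n_k)$ the \emph{tip} of the arm and its other points \emph{interior}, and we set $(k,0)=o$. Let $Z_t$ be the Markov chain on $\mathcal Z$ whose generator $Q$ has the jump rates
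\[
o\to(k,1):\ 2^{-k},\qquad(k,l)\to(k,l+1):\ m_k\ \ (1\le l<n_k),\qquad(k,l)\to(k,l-1):\ m_k^{-1}.
\]
The chain is irreducible. It does not explode, because the arms are finite and the total rate at $o$ is $1$. It is reversible for the measure
\[
\beta(o)=1,\qquad\beta(k,l)=2^{-k}m_k^{2l-1}\ge1 .
\]
Let $\sigma=1/N_k$ at the interior points of arm $k$, and $\sigma=1$ at the root and the tips. Put $\tau_t=\int_0^t\sigma(Z_s)\,ds$.

Let $P_b(\theta)=b/(\pi(b^2+\theta^2))$. The Neumann Poisson kernel of $[0,1]$ is
\begin{align*}
q_b(\theta,\theta')&=\sum_{j\in\mathbb Z}\big[P_b(\theta-\theta'+2j)+P_b(\theta+\theta'+2j)\big]\\
&=1+2\sum_{n\ge1}e^{-\pi nb}\cos(\pi n\theta)\cos(\pi n\theta').
\end{align*}
Thus $P_b(\theta-\theta')\le q_b(\theta,\theta')\le2\sum_{n\ge0}e^{-nb}$. For each $b_0>0$, the kernels $q_b$ with $b\ge b_0$ have a common positive lower bound.

On $\cX=[0,1)\times\mathcal Z$ with $\mu=d\theta\otimes\beta$, define
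\[
\varphi_t\big((\theta,z),(\theta',z')\big)=\frac1{\beta(z')}\,\bE_z\big[q_{\tau_t}(\theta,\theta');\,Z_t=z'\big].
\]
This kernel is positive and conservative. It satisfies (K2) by the Markov property and the semigroup law of $q_b$. It is symmetric because the chain is reversible and $\tau_t$ is unchanged by time reversal.

Map each $[0,1)\times\{z\}$ affinely onto an interval of length $\beta(z)$, and place these intervals end to end, beginning with $z=o$. This identifies $(\cX,\mu)$ with $[0,\infty)$ and Lebesgue measure, so (D) holds. Every bounded set meets only finitely many of the intervals.

For fixed $z$, the probability of a jump before time $t$ tends to $0$ with $t$. Since $q_b$ is an approximate identity, (V) holds. For $f\in C_c$ it follows that $\langle S_tf,f\rangle\to\|f\|_2^2$. As the $S_t$ are contractions of $L^2$, this gives (K3).

\subsection{Two-sided bounds}
Put $\rho(o)=1$, $\rho(k,n_k)=2^{-k}$, and $\rho(k,l)=2^{-k}/m_k$ at interior points. Let $W(\theta,z)=\rho(z)/\beta(z)$.

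\begin{lemma}\label{L-two}
For every $t>0$ and $x\in\cX$ there is $C$ with $C^{-1}W\le\varphi_t(x,\cdot)\le CW$. In particular, {\rm(H)} and {\rm(L)} hold.
\end{lemma}

\begin{proof}
\emph{Upper bound.} Fix an integer $n\ge0$ and let $\kappa=\sqrt n$. Put $b_k=1$ if $N_k\le\kappa$, and $b_k=1+2\kappa/m_k$ otherwise. In both cases
\begin{equation}\label{E-b}
1\le b_k\le2,\qquad m_k(1-b_k^{-1})+n/N_k\ge\kappa .
\end{equation}
Define the row vector $\tilde\rho(k,l)=b_k^l\rho(k,l)$, $\tilde\rho(o)=1$. We claim that
\begin{equation}\label{E-super}
\tilde\rho\,(Q-n\sigma)\le(2-\kappa)\tilde\rho .
\end{equation}
If $z$ is the root or a tip, the inflow $\sum_{z'\ne z}\tilde\rho(z')Q(z',z)$ is at most $2\tilde\rho(z)$, while $n\sigma(z)=n\ge\kappa$. If $z$ is interior to arm $k$, the inflow is at most $(m_kb_k^{-1}+2)\tilde\rho(z)$ and the outflow is at least $m_k\tilde\rho(z)$, so \eqref{E-b} applies. This proves the claim.

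Restrict $Q-n\sigma$ to a finite set of states, exponentiate \eqref{E-super}, and let the set increase to $\mathcal Z$. The Feynman--Kac formula gives
\[
\tilde\rho(z)\,\bE_z[e^{-n\tau_t};Z_t=z']\le e^{(2-\kappa)t}\tilde\rho(z').
\]
Let $k(n)=\min\{k:N_k>\sqrt n\}$, which tends to infinity with $n$. Since $n_k/m_k=3/k$, we have $\rho\le\tilde\rho\le e^{6\kappa/k(n)}\rho$. Therefore
\[
\varphi_t\big((\theta,z),\cdot\big)\le\frac{2e^{2t}}{\rho(z)}\,W\sum_{n\ge0}e^{-\sqrt n\,(t-6/k(n))},
\]
and the series converges.

\emph{Lower bound.} Fix $k$ and let $\Pi$ be a Poisson process of rate $m_k$. Put $Z'_r=(k,(1+\Pi_r)\wedge n_k)$ and $\tau'_r=\int_0^r\sigma(Z'_s)\,ds$. Keep only the paths that first leave $o$ for arm $k$ and then take no backward step. Backward steps have rate at most $1$, so for $G\ge0$,
\begin{equation}\label{E-path}
\bE_o\,G(\tau_t,Z_t)\ge2^{-k}e^{-t}\int_0^t\bE\,G(s+\tau'_{t-s},Z'_{t-s})\,ds .
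\end{equation}
The integral $\int_0^t\bP(Z'_r=(k,l))\,dr$ equals $m_k^{-1}\bP(\Pi_t\ge l)$ if $l<n_k$. It is at least $\frac t2\bP(\Pi_{t/2}\ge n_k)$ if $l=n_k$. Moreover $\bP(\Pi_{t/2}\ge n_k)\to1$ as $k\to\infty$. Hence $\bP_o(Z_t=z')\ge c_t\rho(z')$ on all but finitely many arms, with $c_t>0$. By irreducibility this holds on all of $\mathcal Z$, with a smaller $c_t$.

Starting from an arbitrary $z$, keep the paths that stay at $z$ until time $t/3$ and are at $o$ at time $2t/3$. On them $\tau_t\ge\sigma(z)t/3$, so $q_{\tau_t}$ is bounded below. The Markov property at time $2t/3$ gives the lower bound.
\end{proof}

\subsection{The divergent solution}
Let
\[
E_k=\big\{(\theta',(k,l))\in\cX:\ 1\le l<n_k,\ |\theta'-kl/m_k|\le4/N_k\big\},\qquad
f=\sum_{k\ge1}\frac{N_k}{\ell_k}\chi_{E_k}.
\]
The sets $E_k$ are disjoint, and
\begin{equation}\label{E-Ek}
N_k\int_{E_k}W\,d\mu\le8n_k\,\frac{2^{-k}}{m_k}\le24\cdot2^{-k}.
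\end{equation}
Since $\ell(f)\le\ell_k$ on $E_k$, part (a) follows from \eqref{E-Ek} and Lemma \ref{L-two}.

For (b), let $v=N_k^{1-p}\ell_k^pW$ on $E_k$ and $v=W$ elsewhere. Then $v$ is locally bounded, and $\int f^pv\,d\mu\le24$ by \eqref{E-Ek}. If $p=1$, then $w/v$ is bounded, which is all that is required. If $p>1$, then $w/v$ is bounded outside $\bigcup E_k$. On $E_k$ we have $w/v\le CN_k^{p-1}\ell_k^{-p}$, which is at most $N_k^k$ for large $k$. For these $k$,
\[
\big(v^{-1/p}w\,\ell(w/v)\big)^{p'}=w\,(w/v)^{p'-1}\ell(w/v)^{p'}\le C'N_kW\qquad\text{on }E_k .
\]
So (b) also follows from \eqref{E-Ek}.

It remains to prove divergence. Let $\theta\in[\frac12,1)$, $t=\theta/k$ and $1/N_k<s<1/(4k)$. The variable $k\Pi_{t-s}/m_k$ has mean $\theta-ks$ and variance at most $N_k^{-2}$. By Chebyshev's inequality, with probability at least $\frac34$ the integer $l=1+\Pi_{t-s}$ satisfies
\[
|kl/m_k-(\theta-ks)|\le3/N_k .
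\]
On this event $l<n_k$, and therefore $b:=s+\tau'_{t-s}=s+(t-s)/N_k$ lies in $[s,2s]$.

The interval $J=\{\theta':|\theta'-(\theta-ks)|\le1/N_k\}$ lies in $[0,1)$, and on the same event $J\times\{(k,l)\}\subset E_k$. For $\theta'\in J$ we have $|\theta-\theta'|\le2ks$, so
\[
q_b(\theta,\theta')\ge P_b(\theta-\theta')\ge\frac1{8\pi k^2s}.
\]
By \eqref{E-path},
\[
S_t\chi_{E_k}(\theta,o)\ge\frac{2^{-k}}e\cdot\frac34\cdot\frac2{N_k}\int_{1/N_k}^{1/(4k)}\frac{ds}{8\pi k^2s}
\ge\frac{\log(N_k/(4k))}{50\,k^22^kN_k}.
\]
Now \eqref{E-N} gives $S_{\theta/k}f(\theta,o)\ge k/50$ for every $k$. This proves Theorem \ref{T-sharp}. \qed

\section{Proof of Theorem \ref{T-exact}}\label{S-exact}

The kernel is now arbitrary.

\begin{proposition}\label{P-erg}
Let $w=\varphi_T^\nu$ and $0<R<T$. Then $\cA_R^*$ is bounded from $L^1_w$ to weak $L^1_u$ for some weight $u$.
\end{proposition}

\begin{proof}
Let $\varepsilon=(T-R)/3$ and $T'=T-\varepsilon=R+2\varepsilon$. By Lemma \ref{L-basic}(b) and \eqref{E-CK}, there is an integrable $g>0$ with $S_s^*g\le w$ for $0\le s\le T'$. The same lemma, applied to the measure $g\,d\mu$, gives a weight $u$ with $u\le S_s^*g$ for $s\in[\varepsilon,2\varepsilon]$.

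Let $\delta=T'/n$. On $\cX\times\{0,\dots,n\}$ let $m$ be the measure with density $S^*_{i\delta}g$ on the $i$th layer, and define
\[
PF(\cdot,i)=S_\delta F(\cdot,i+1)\quad(i<n),\qquad PF(\cdot,n)=0 .
\]
The positive operator $P$ contracts $L^\infty(m)$. It also contracts $L^1(m)$, since for $F\ge0$,
\[
\int PF\,dm=\sum_{i<n}\int F(\cdot,i+1)\,S^*_{(i+1)\delta}g\,d\mu\le\int F\,dm .
\]

Take $F(x,i)=|f(x)|$, so that $\int F\,dm\le(n+1)\|f\|_{L^1_w}$. At least $\varepsilon/\delta-1$ layers have $i\delta\in[\varepsilon,2\varepsilon]$. On these layers $P^jF(\cdot,i)=S_{j\delta}|f|$ whenever $j\delta\le R$. Lemma \ref{L-Hopf} therefore gives
\[
\Big(\frac\varepsilon\delta-1\Big)\lambda\int_{B_n}u\,d\mu\le(n+1)\|f\|_{L^1_w},\qquad
B_n=\Big\{\max_{1\le k\le R/\delta}\frac1k\sum_{j<k}S_{j\delta}|f|>\lambda\Big\}.
\]

For $0<t<R$, Lemma \ref{L-basic}(a) and Fatou's lemma show that
\[
\int_0^tS_s|f|(x)\,ds\le\liminf_{n\to\infty}\ \delta\sum_{j<\lceil t/\delta\rceil}S_{j\delta}|f|(x).
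\]
Hence $\{\cA_R^*f>\lambda\}\subset\liminf_nB_n$. By Fatou's lemma again,
\[
\lambda\int_{\{\cA^*_Rf>\lambda\}}u\,d\mu\le\frac{T'}\varepsilon\|f\|_{L^1_w}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T-exact}}]
Each of (1), (2), $(1')$ and $(2')$ implies (3), which is equivalent to (4) by Proposition \ref{P-nec}.

For the converses, let $v\in\cD_p$ and take $w$ as in Definition \ref{def}. Then $L^p_v$ embeds continuously in $L^1_w$. Suppose that $\cT=H_R^*$ or $\cT=\cA_R^*$ satisfies
\begin{equation}\label{E-fin}
\cT f<\infty\ \text{ a.e.}\qquad\text{for every }f\in L^1_w .
\end{equation}
By Proposition \ref{P-two}(a), $\cT$ is bounded from $L^1_w$ to some weak $L^1_u$. The space $\cC$ is dense in $L^1_w$. So \eqref{E-osc}, or its analogue for time averages, gives (2) or $(2')$ respectively.

The weak type bound also gives (1) or $(1')$ when $p=1$. When $p>1$, apply Proposition \ref{P-two}(b) with $r=1$, $h=(w/v)^{p'-1}$ and $m=hw$. Here $m$ is integrable and $h^{-p}m=v$, so (1) or $(1')$ follows again.

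(a) By Proposition \ref{P-erg}, \eqref{E-fin} always holds for $\cA^*_R$ with $R<T$.

(b) Under Assumption \ref{A-F}, \eqref{E-fin} holds for $H_R^*$ with some $R>0$. Otherwise we could take $f_n\ge0$ with $\|f_n\|_{L^1_w}\le2^{-n}$ and $H^*_{1/n}f_n=\infty$ on a set of positive measure, and $\sum f_n$ would violate the assumption.

Conversely, suppose that (4) implies (1) for all weights. Let $f\ge0$ and $S_Tf(x_0)<\infty$. Put $w=\varphi_T(x_0,\cdot)$ and $v=(1+f)^{1-p}w$. Since $(1+f)w$ is integrable, we have $v\in D_p$ and $f\in L^p_v$. By (1), $H_R^*f<\infty$ a.e.\ for some $R$.

(c) Let $f\ge0$ and $S_Tf(x_0)<\infty$. By \eqref{E-CK} we may take $T$ as small as we please, after changing $x_0$. Fix $R<\min\{1,T/\gamma\}$.

Under (L), $f$ is integrable on balls, so $\mathcal M_{\Gamma(R)}f<\infty$ a.e.\ by (D) and the Hardy--Littlewood theorem. Also $S_{\gamma R}f<\infty$ a.e.\ by \eqref{E-CK}. Thus (M) gives $H_R^*f<\infty$ a.e.

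Under \eqref{T} we have $H_R^*f\le\gamma\,\xi\,\cA^*_{\gamma R}f$, which is finite a.e.\ by Proposition \ref{P-erg}.
\end{proof}

\section{Examples}\label{S-ex}

The three examples below, combined with Theorem \ref{T-exact} and Proposition \ref{P-nec}, prove Corollary \ref{C}.

Let $\psi$ be an unbounded Bernstein function with $\psi(0)=0$. Then $e^{-t\psi(\lambda)}=\int e^{-\lambda r}\zeta_t(dr)$ for a convolution semigroup of probability measures $\zeta_t$ on $(0,\infty)$; see \cite[Chapter 5]{SSV}. If $\varphi_t$ is a symmetric heat kernel for $e^{-t\cL}$, then $\int\varphi_r\,\zeta_t(dr)$ is a symmetric heat kernel for $S_t^\psi=e^{-t\psi(\cL)}$.

\begin{example}[Fractional powers]\label{Ex-frac}
Let $\psi(\lambda)=\lambda^\alpha$ with $0<\alpha<1$. Then $\zeta_t$ has a density $\zeta_t(r)=t^{-1/\alpha}\zeta_1(t^{-1/\alpha}r)$. By \cite[(8), (9)]{GS}, for a constant $c_\alpha>0$,
\begin{equation}\label{E-stable}
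\zeta_1(r)\asymp r^{-\frac{2-\alpha}{2-2\alpha}}\exp\big(-c_\alpha r^{-\frac\alpha{1-\alpha}}\big)\quad(r\le1),\qquad
\zeta_1(r)\asymp r^{-1-\alpha}\quad(r>1).
\end{equation}
It follows that $\zeta_1(r)\le C\zeta_1(\lambda r)$ for $1\le\lambda\le2^{1/\alpha}$. Hence $\zeta_t\le C\zeta_s$ for $t/2\le s\le t$. Averaging over $s$ gives \eqref{T} for $S_t^\psi$, whatever the symmetric kernel $\varphi_t$ may be. Domination of the Poisson semigroup by ergodic averages goes back to Stein \cite{Stein}.
\end{example}

\begin{example}[Riemannian manifolds]\label{Ex-man}
Let $M$ be a connected Riemannian manifold, not necessarily complete. Its minimal heat kernel $\varphi_t$ is a symmetric heat kernel in our sense \cite{Gri}.

Apply the local gradient estimate of Li and Yau \cite[Theorem 1.2]{LY} on small geodesic balls. For each compact $K\subset M$ it gives a constant $C_K$ such that every positive solution $u$ of the heat equation on $M\times(0,\infty)$ satisfies
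\[
|\nabla\log u|^2-2\,\partial_t\log u\le C_K(1+1/t)\qquad\text{on }K\times(0,\infty).
\]
Integrating along a fixed curve of length $d$ from $x_1$ to $x_2$, we obtain
\begin{equation}\label{E-LY}
\varphi_r(x_1,y)\le(1+b/r)^C\,e^{Cb+d^2/(2b)}\,\varphi_{r+b}(x_2,y)\qquad(r,b>0,\ y\in M),
\end{equation}
with $C=C(x_1,x_2)$.

Taking $x_1=x_2$, $d=0$ and $0<b\le r<1$ gives \eqref{T} with $\gamma=2$. Taking $b=r$ gives (H). For $(-\Delta)^\alpha$, note that \eqref{E-stable} implies $(1+1/r)^C\zeta_t(r)\le C'\zeta_t(r+1)$ for all $r>0$, with $C'$ depending on $C$, $\alpha$ and $t$. So \eqref{E-LY} with $b=1$ gives (H) for the fractional heat kernel as well.
\end{example}

\begin{example}[Bernstein functions of the Laplace--Beltrami operator]
Keep $M$ and $S_t=e^{t\Delta}$ as in Example \ref{Ex-man}. We verify Assumption \ref{A-F} for $S_t^\psi$. Let $f\ge0$ and $S^\psi_{2T}f(x_0)<\infty$.

By \eqref{E-CK}, $S_T^\psi f<\infty$ a.e. Also $S_rf(x_0)<\infty$ for some $r>0$. By Example \ref{Ex-man}, there is then $r_0>0$ with $\sup_{r<r_0}S_rf<\infty$ a.e.

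By \eqref{E-LY}, each $x$ has a constant $c$ such that $e^{-cb}S_rf(x)\le S_{r+b}f(x)$ for $r\ge r_0$ and $b>0$. Integrate this against $\zeta_t(dr)\,\zeta_{T-t}(db)$. For $0<t<T$ we get
\[
S_t^\psi f(x)\le\sup_{r<r_0}S_rf(x)+e^{T\psi(c)}S_T^\psi f(x).
\]
The right side is independent of $t$ and finite a.e., as required. This covers $-\Delta+(-\Delta)^\alpha$, $\sqrt{1-\Delta}-1$ and $\log(1-\Delta)$ on every connected manifold.
\end{example}

\begin{remark}\label{R-class}
On $\Rn$, take $\psi(\lambda)=\log(1+\log(1+\lambda))$. The Fourier transform of the kernel is $(1+\log(1+|\xi|^2))^{-t}$, which lies in no $L^q$ with $q<\infty$. By the Hausdorff--Young inequality, the kernel lies in no $L^{p'}$ with $p'>1$. So $v\equiv1$ belongs to no class $D_p$. It does belong to every $\cD_p$, as one sees by taking $\nu$ with a bounded density, and therefore (1) and (2) hold for it. Thus $D_p$ must be enlarged once (H) is dropped.
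\end{remark}

\end{document}
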